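\documentclass[prd,aps,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}
\begin{document}

\title{Spontaneous CP Violation with CP Conserved on Every Brane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a non-supersymmetric solution to the strong CP problem in which the CP-odd expectation value may be as large as the local cutoff and couples to colored fields without suppression. The setting is a warped extra dimension with three branes. We first point out that the Nelson-Barr model previously built in this geometry admits a brane operator giving $\bar\theta=\mathcal O(1)$. Symmetry excludes all such terms exactly when each brane preserves some CP transformation. In our model each brane does, but no transformation is common to all three. The model has one new real scalar and no vector-like quarks apart from Kaluza-Klein modes. It reproduces any quark masses and CKM matrix, with no coincidence of mass scales. Allowing every symmetric operator, we derive the suppression of $\bar\theta$ to all loop orders. For order-one coefficients it gives $\bar\theta\lesssim10^{-12}$ without using any loop factor. The geometry also accounts for the CP-breaking scale, the Planck-TeV hierarchy and the quark mass hierarchies.
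\end{abstract}

\maketitle

\section{Introduction}

The neutron electric dipole moment requires $\bar\theta\lesssim10^{-10}$~\cite{nEDM}, although the Cabibbo-Kobayashi-Maskawa (CKM) phase is of order one. The axion~\cite{PQ} is one explanation. Another is that CP is an exact symmetry, broken spontaneously so that a phase reaches the quark mixing but not the determinant of the quark masses. The Nelson-Barr (NB) mechanism~\cite{Nelson,Barr} achieves this with vector-like quarks, most economically in the model of Bento, Branco and Parada~\cite{BBP}.

Without supersymmetry, NB models must meet three conditions~\cite{DD,Vecchi,VV1}. The CP-violating vacuum expectation values (VEVs) must lie at least five orders of magnitude below the cutoff. Their couplings to quarks must be small. The product of coupling and VEV must then be comparable to an unrelated vector-like mass. Extra gauge symmetries~\cite{Asadi} and color-neutral confining sectors~\cite{Vecchi,VV2,CHY} can account for some or all of these conditions. They do so by keeping the CP-breaking sector weakly coupled to QCD.

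Extra dimensions can address the Higgs mass as well. Refs.~\cite{HPSS,CFR} place the CKM phase in quark wavefunctions with a real determinant. Vecchi~\cite{Vecchi} transmits a small CP-violating VEV from the UV brane through a bulk scalar. He estimates $\bar\theta\sim10^{-11}/g_*^2$, with $g_*$ the Kaluza-Klein (KK) coupling, and leaves the quark mass hierarchy unexplained. Girmohanta, Lee, Nakai and Suzuki (GLNS)~\cite{GLNS} break CP on an intermediate brane, so that warping generates the CP-breaking scale, the weak scale and the quark masses together. They examine diagrams through two loops, and one at three loops, and take Yukawa couplings of order $10^{-5}$ for the CP-breaking scalars.

In this paper, we keep the three-brane geometry of GLNS and replace the NB mechanism. The UV brane preserves CP, and the intermediate brane preserves CP combined with a family parity. A CP-odd quantity must then involve both branes, and only quarks can carry the relevant information between them. We arrange for the quark wavefunctions to be very small at the intermediate brane and to grow again toward the IR. The CKM matrix depends on ratios of these wavefunctions, whereas $\bar\theta$ depends on their products. None of the three conditions above is needed. The main result is the all-order estimate~\eqref{main}, which includes every operator allowed in the bulk and on the branes.

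Several ingredients are known. CP violation from a clash between CP assignments was used in extra dimensions in ref.~\cite{CKM}, and residual CP symmetries are common in flavor models~\cite{FHZ}. Hermitian wavefunction factors protect $\bar\theta$ in refs.~\cite{HS,HPSS,CFR}, and flavor symmetries do so in ref.~\cite{HMN}. Our flavor-symmetric IR region follows refs.~\cite{RZ,RW}, and our spurion analysis follows the method of refs.~\cite{Vecchi,VV1}. What is new is the protection of $\bar\theta$ from a CP-breaking sector that couples to QCD at full strength and contains no small parameter.

Section~\ref{NB} describes the brane-localized $\theta$ term and the condition for its absence. The model and its flavor structure are given in section~\ref{model}, and the corrections to $\bar\theta$ in section~\ref{corr}. We conclude in section~\ref{concl}. Two appendices contain the tree-level derivations.

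\section{Nelson-Barr mechanism on a brane}\label{NB}

The minimal NB model has a vector-like pair $q,\bar q$ and complex scalars $\eta_a$, with real couplings
\begin{equation}
\mathcal L=\mu\,q\bar q+a_{ai}\,\eta_a q\bar d_i+Y_{ij}HQ_i\bar d_j+{\rm h.c.}
\end{equation}
The mass matrix is block triangular and $\langle\eta_a\rangle$ enters only its off-diagonal block, so the determinant is real. A phase common to all $\eta_a$ can be absorbed by $q$ and $\bar q$. A CKM phase therefore requires ${\rm Im}\langle\eta_a^*\eta_b\rangle\neq0$ for some $a,b$.

In the GLNS model the $\eta_a$ live on the intermediate brane, and their VEVs are of the order of its cutoff $M_{\rm I}$. Gluons propagate through that brane, so it supports the operator
\begin{equation}\label{danger}
\xi_{ab}\,\frac{{\rm Im}(\eta_a^*\eta_b)}{M_{\rm I}^2}\,\frac{g_s^2}{32\pi^2}\,G\tilde G .
\end{equation}
This operator respects CP and the $\mathbb Z_N\times U(1)^3$ symmetry of the model. It contains no quark, so neither the small $a_{ai}$ nor the quark profiles suppress it. Its 4D counterpart is well known and is harmless for VEVs far below the cutoff~\cite{VV2}. Warping, however, lowers the VEV and the cutoff together. Eq.~\eqref{danger}, which is not considered in ref.~\cite{GLNS}, thus gives $\bar\theta\sim\xi_{ab}$, and one must assume $\xi_{ab}\lesssim10^{-10}$.

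The general condition is simple. Let a brane have a compact non-anomalous symmetry group $\mathcal G$, with CP normalizing $\mathcal G$ and ${\rm CP}^2\in\mathcal G$, and let its scalars have VEVs $\Phi_0$. \emph{All symmetric operators $I(\Phi)G\tilde G$ vanish at $\Phi_0$ if and only if $\gamma\cdot{\rm CP}$ leaves $\Phi_0$ invariant for some $\gamma\in\mathcal G$.}

To see this, note that $I$ must be $\mathcal G$-invariant and CP-odd. If $\gamma\cdot{\rm CP}$ fixes $\Phi_0$, then $I(\Phi_0)=-I(\Phi_0)$. Otherwise the $\mathcal G$-orbits of $\Phi_0$ and ${\rm CP}\,\Phi_0$ are disjoint compact sets. Take a real polynomial close to 1 on the first and close to 0 on the second, and average it over $\mathcal G$ to obtain $p$. Then $I=p-p\circ{\rm CP}$ is allowed and $I(\Phi_0)\neq0$.\footnote{The CP-breaking brane of ref.~\cite{CFR} also fails this test. The combination ${\rm Im}(\Phi_{12}\Phi_{23}\Phi_{31})$ is invariant under its $U(1)^3$ and nonzero in its background.}

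Hence a brane that touches gluons and has VEVs near its cutoff should preserve a CP transformation. Different branes need not preserve the same one.

\section{The model}\label{model}

We take a slice of AdS$_5$~\cite{RS},
\begin{equation}
ds^2=e^{-2t}\eta_{\mu\nu}dx^\mu dx^\nu-dt^2/k^2 ,
\end{equation}
with UV, intermediate and IR branes at $t=0$, $t_{\rm I}$ and $t_{\rm IR}=t_{\rm I}+\ell$. Their scales are $k$, $M_{\rm I}=ke^{-t_{\rm I}}$ and $M_{\rm IR}=ke^{-t_{\rm IR}}$. Subregions 1 and 2 are $t<t_{\rm I}$ and $t>t_{\rm I}$. As in the GLNS benchmark, we neglect the difference between their curvatures. The distances can be stabilized by a CP-even flavor-singlet scalar~\cite{LNS}.

The Standard Model (SM) gauge fields fill the bulk. So do six Dirac fermions $(\psi_L,\psi_R)^f_i$, with $f=u,d$ and $i=1,2,3$, whose zero modes are the right-handed quarks. The doublets $Q_i$, the leptons and the Higgs live on the IR brane. A real scalar $\phi$ lives on the intermediate brane.

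CP is an exact symmetry. It acts trivially on family indices, and $\phi$ is odd. Subregion 2 and the IR brane have an $SU(3)_F$ gauge symmetry under which $Q$, $\psi^u$ and $\psi^d$ are triplets.\footnote{The $SU(3)_F^3$ and $SU(3)_F^2U(1)_Y$ anomalies cancel between the doublets and the singlets. Localized anomalies are cancelled as usual by CP-invariant Chern-Simons terms. These generate no $\theta$ term, since no gauge field has an $A_5$ zero mode.} Dirichlet conditions at $t_{\rm I}$ break it to $\Gamma=\{1,Z_1,Z_2,Z_3\}$, where
\begin{equation}
Z_1={\rm diag}(1,-1,-1),\quad Z_2={\rm diag}(-1,1,-1),
\end{equation}
and $Z_3=Z_1Z_2$. This discrete group is a symmetry of the intermediate brane and of subregion 1. The scalar transforms like the $12$ entry of a matrix,
\begin{equation}
\phi\to\sigma(Z)\,\phi,\qquad \sigma(Z)=Z_{11}Z_{22}.
\end{equation}
The UV brane breaks $\Gamma$ completely through arbitrary real couplings. These may be regarded as VEVs of heavy CP-even scalars.

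The potential of $\phi$ is even, and we take its minima to be $\pm v$ with $v\sim M_{\rm I}$, which requires no tuning. The VEV preserves $Z_3$ and
\begin{equation}
{\rm CP}'=Z_1\cdot{\rm CP}.
\end{equation}
Table~\ref{setup} summarizes the pattern. Every brane satisfies the condition of section~\ref{NB}, while the vacuum as a whole breaks CP.

\begin{table}
\caption{Symmetries left unbroken in each part of the extra dimension.}\label{setup}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & flavor & CP & CP$'$\\ \hline
UV brane & none & yes & no\\
subregion 1 & $\Gamma$ & yes & yes\\
intermediate brane & $\{1,Z_3\}$ & no & yes\\
subregion 2, IR brane & $SU(3)_F$ & yes & yes
\end{tabular}
\end{ruledtabular}
\end{table}

In subregion 1, $\Gamma$ makes the bulk masses $c_i^fk$ diagonal, and we take $c_i^f>1/2$. In subregion 2 they are family universal. For brevity we use one value $ck$ for $u$ and $d$, with $|c|<1/2$. The zero-mode profiles then fall by $D^f_i$ across subregion 1 and rise by $g$ across subregion 2, where
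\begin{equation}
D_i^f=e^{-(c_i^f-1/2)t_{\rm I}},\qquad g=e^{(1/2-c)\ell}.
\end{equation}
On the intermediate brane, $\phi$ mixes the first two families through terms such as
\begin{equation}
i\phi\,\big(h\,\psi_{L1}^\dagger\psi_{R2}+h'\psi_{L2}^\dagger\psi_{R1}\big)+{\rm h.c.}
\end{equation}
with real $h,h'$. To all orders in $v$, $Z_3$ and CP$'$ restrict the matching condition to
\begin{equation}\label{T}
\psi_R(t_{\rm I}^+)=T\psi_R(t_{\rm I}^-),\quad
T=\begin{pmatrix}\tau_{11}&i\tau_{12}&0\\ i\tau_{21}&\tau_{22}&0\\0&0&\tau_{33}\end{pmatrix},
\end{equation}
with real $\tau_{ij}$. The IR Yukawa couplings are real numbers $Y_{*f}$ times the unit matrix.

Appendix~\ref{appA} shows that the SM Yukawa matrices obey, at tree level,
\begin{align}
Y_fY_f^\dagger&=Y_{*f}^2\Big[a_f+g^{-2}\,(T_f^{\dagger})^{-1}\big(K_f^{-1}+S_f\big)T_f^{-1}\Big]^{-1},\label{YY}\\
K_f&=D^fN_f^{-1}D^f,\label{K}\\
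N_f&=n_f+{\rm diag}\,\frac{1-(D_i^f)^2}{2c_i^f-1}.\label{N}
\end{align}
Here $D^f={\rm diag}(D^f_i)$ and $a_f$ is a positive number of order one. The real positive matrix $n_f$ comes from the UV brane, and $S_f$ is the kinetic term on the intermediate brane. Eq.~\eqref{YY} is complex because $K_f$ and $T_f$ are real in different bases.

In the dual language~\cite{CP}, elementary quarks $\chi_f$ mix with a composite sector. The mixing equals $\lambda_f=D^fN_f^{-1/2}$ just above $M_{\rm I}$, so that $K_f=\lambda_f\lambda_f^\dagger$. It is irrelevant above $M_{\rm I}$ and relevant below, and hence smallest where CP is broken.

Since $a_f$ multiplies the unit matrix, the eigenvectors of Eq.~\eqref{YY} do not depend on $g$. For negligible $S_f$ they do not depend on the overall size of $K_f$ either. The CKM phase therefore needs no relation between scales. Appendix~\ref{appB} proves that any quark masses and CKM matrix are obtained exactly, already with
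\begin{equation}\label{simple}
S_f=0,\qquad T_u=1,\qquad T_d=T_\beta\equiv e^{i\beta\sigma_1}\oplus1 ,
\end{equation}
where $\sigma_1$ is a Pauli matrix.

As an example, take $t_{\rm I}=18$, $\ell=15$, $c=0$ and $a_f=Y_{*f}=1$. Then $g\simeq1800$. For $k=2\times10^{18}$~GeV we have $M_{\rm I}\simeq3\times10^{10}$~GeV and $M_{\rm IR}\simeq9$~TeV. We use representative Yukawa eigenvalues at that scale,
\begin{align}
y^u_i&=(5.5\times10^{-6},\ 2.7\times10^{-3},\ 0.77),\nonumber\\
y^d_i&=(1.2\times10^{-5},\ 2.4\times10^{-4},\ 1.2\times10^{-2}).
\end{align}
Define $X_f=g^2K_f$ and $x_f={\rm diag}[(y_i^f)^2/(1-(y^f_i)^2)]$, and choose $X_u=x_u$ and $X_d=Ox_dO^T$, with
\begin{equation}
O=\begin{pmatrix}c_{12}&s_{12}&0\\-c_{23}s_{12}&c_{23}c_{12}&s_{23}\\ s_{23}s_{12}&-s_{23}c_{12}&c_{23}\end{pmatrix}.
\end{equation}
Here $s_{ij},c_{ij}$ denote sines and cosines. Eq.~\eqref{YY} returns the eigenvalues $y^f_i$ and $V_{\rm CKM}=T_\beta O$. This is the Fritzsch-Xing form~\cite{FX} with phase $\pi/2$, which is known to describe the data well~\cite{AKMS}. Explicitly,
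\begin{gather}
V_{us}=c_\beta s_{12}+is_\beta c_{23}c_{12},\quad V_{ub}=is_\beta s_{23},\nonumber\\
V_{cb}=c_\beta s_{23},\quad V_{td}=s_{12}s_{23},\nonumber\\
|J|=s_\beta c_\beta s_{12}c_{12}s_{23}^2c_{23}.
\end{gather}
The sign of the Jarlskog invariant $J$ is that chosen by the vacuum. Table~\ref{ckm} gives the values for $(s_\beta,s_{12},s_{23})=(0.089,0.208,0.042)$.

\begin{table}
\caption{Tree-level mixing in our example and in that of GLNS.}\label{ckm}
\begin{ruledtabular}
\begin{tabular}{lccccc}
 &$|V_{us}|$&$|V_{cb}|$&$|V_{ub}|$&$|V_{td}|$&$10^5|J|$\\ \hline
GLNS~\cite{GLNS}&0.18&0.039&0.0074&0.015&1.2\\
this work&0.225&0.0418&0.00374&0.0087&3.2\\
data~\cite{PDG}&0.225&0.0418&0.00373&0.0086&3.1
\end{tabular}
\end{ruledtabular}
\end{table}

To find the 5D parameters, we fix $(N_u)_{ii}=2$ and $(N_d)_{ii}=200$ and solve $N_f=D^fK_f^{-1}D^f$. This gives
\begin{gather}
gD^u\simeq(7.8\times10^{-6},\ 3.8\times10^{-3},\ 1.7),\nonumber\\
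gD^d\simeq(1.7\times10^{-4},\ 7.9\times10^{-4},\ 1.9\times10^{-2}),\label{gD}\\
c^u\simeq(1.57,1.23,0.89),\quad c^d\simeq(1.40,1.31,1.14).\nonumber
\end{gather}
The eigenvalues of $N_d$ are about $(590,8.2,1.2)$, and both $n_f$ are positive. The spread arises because $|V_{us}|$ and $|V_{cb}|$ exceed $m_d/m_s$ and $m_s/m_b$ by factors of about four and two. It is produced, as $n_d=e^{2\hat m}$, by a real UV-localized mass matrix $\hat m$ with eigenvalues of magnitude at most $3.2$ (appendix~\ref{appA}). The smallest input that the fit requires is $\beta\simeq0.09$. The zeros in the example are chosen only for convenience and play no role in protecting $\bar\theta$.

\section{Corrections to $\bar\theta$}\label{corr}

At tree level, no brane has a $\phi$-induced $\theta$ term. Appendix~\ref{appA} shows that the quark determinant, including all KK modes, is real. As in other CP-based solutions, we make the discrete choice of signs that gives $\bar\theta=0$ rather than $\pi$.

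We treat quantum corrections by integrating out the extra dimension slice by slice from the UV~\cite{LMS,HP}, following $\bar\theta=\theta-\arg\det(\lambda_u\lambda_d)$ along the way. We make two assumptions.
\begin{enumerate}
\item[(i)] Every operator allowed by the symmetries is present, with at most the size given by dimensional analysis. Each Wilsonian step is infrared finite and so is a power series in the couplings. We take its coefficients to be at most of order one in local units, and we use no factor of $1/16\pi^2$.
\item[(ii)] Bulk fields not listed above are heavier than $4k$. Their dual operators then have dimension greater than six.
\end{enumerate}
The powers of small parameters below follow from symmetry and scaling at every loop order, up to the usual small anomalous dimensions. Assumption (i) fixes the size of the prefactors.

We begin with an exact selection rule. Let $\kappa$ stand for all couplings on the UV brane. CP gives $\bar\theta(\kappa,-v)=-\bar\theta(\kappa,v)$. A change of variables by $Z\in\Gamma$ has no anomaly and gives $\bar\theta(Z\kappa,\sigma(Z)v)=\bar\theta(\kappa,v)$. Hence
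\begin{equation}\label{rule}
\bar\theta(Z\kappa,v)=\sigma(Z)\,\bar\theta(\kappa,v).
\end{equation}
The same holds for the contribution of each slice.

Suppose that a contribution depends on $\kappa$ only through a power series in the real symmetric matrices $K_u,K_d$. A monomial with $p_{ij}$ factors of $ij$ entries satisfies Eq.~\eqref{rule} only if
\begin{equation}\label{parity}
p_{13}\equiv p_{23}\equiv p_{12}+1\pmod 2 .
\end{equation}
It must therefore contain a $12$ entry, or both a $13$ and a $23$ entry. We measure these by
\begin{equation}
\epsilon=\max_{f,f'}\big\{|(X_f)_{12}|,\ |(X_f)_{13}(X_{f'})_{23}|\big\}.
\end{equation}
The diagonal entries of $X_f=g^2K_f$ are at most of order one, and $\epsilon$ is roughly a first-family Yukawa coupling times a second-family one. It remains to find which contributions have this form, and with what weight.

\emph{Subregion 1.} The UV brane and subregion 1 share the symmetry CP. Integrating them out therefore leaves $\bar\theta=0$ exactly. We need the form of the resulting action at $t_{\rm I}^-$.

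Put $m_i=c_i-1/2$. At low momentum $\psi_{Ri}\propto e^{-m_it}$ and $\psi_{Li}\propto e^{(1+m_i)t}$, with $\psi_R(0)=N^{-1/2}\chi$. Consider an operator at position $t$ with 4D dimension $d$ and $n_L$ factors of $\psi_L$ or $\psi_L^\dagger$. Its coefficient is of order $(ke^{-t})^{4-d}$. In terms of $\psi_R(0)$ and $\psi_L(t_{\rm I})$, and in units of $M_{\rm I}$, its weight is
\begin{equation}\label{weight}
e^{-(d+n_L-4)(t_{\rm I}-t)}\prod_{\psi_{Ri}}e^{-m_it}\prod_{\psi_{Lj}}e^{-m_j(t_{\rm I}-t)} .
\end{equation}
This applies equally to operators generated by earlier slices.

Gauge and Lorentz invariance allow $d+n_L=4$ only for $\psi_L^\dagger\psi_R$, the kinetic term of $\psi_R$, and terms quadratic in field strengths. These renormalize $\lambda_f$ and the gauge couplings by real amounts. There is no operator with $d+n_L=5$. The next ones have $d+n_L=6$. They include the kinetic term of $\psi_L$, dipoles and four-quark operators.

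The weight~\eqref{weight} is an exponential in $t$, so its integral is a sum of two endpoint terms (with a factor of at most $t_{\rm I}$ if the exponent is near zero). The remaining operators accordingly fall into two classes.
\begin{enumerate}
\item[A.] Terms from $t=t_{\rm I}$. They contain $\chi$ only through $\psi_R(t_{\rm I}^-)=\lambda\chi$ and break $\Gamma$ only through $\lambda$.
\item[B.] Terms from $t=0$. They have arbitrary real flavor structure. They carry at least one factor $\delta=e^{-2t_{\rm I}}$, and a factor $D_j$ for each $\psi_{Lj}$.
\end{enumerate}
We first set class B aside.

\emph{Intermediate brane.} Without class B, the action is invariant under $\chi_f\to U_f\chi_f$, $\lambda_f\to\lambda_fU_f^\dagger$ with $U_f\in U(3)$, apart from the anomalous shift of $\theta$. Integrate out a slice containing the brane, including the fluctuations of $\phi$. All $\chi$ indices, except the one on an external leg, must be contracted into $\lambda_f\lambda_f^\dagger=K_f$. Thus
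\begin{equation}
\lambda_f\to F_f(K_u,K_d)\,\lambda_f,\qquad\theta\to\theta+\vartheta(K_u,K_d).
\end{equation}
Here $F_f$ and $\vartheta$ are power series, and $F_f(0,0)$ is the renormalized matrix $T_f$, whose inverse is of order one. The shift of $\bar\theta$ is $\vartheta-\arg\det(F_uF_d)$. It is again a power series in $K_f$, with no inverse powers of the small mixings. Eq.~\eqref{parity} then gives
\begin{equation}\label{thI}
|\Delta\bar\theta_{\rm I}|\lesssim\epsilon/g^2 .
\end{equation}
This covers all brane operators and all loops of $\phi$. In particular, the analogues of Eq.~\eqref{danger} and of the scalar loops of ref.~\cite{DD} have no term of order $K^0$.

\emph{Subregion 2 and the IR brane.} At $t=t_{\rm I}+s$ the mixings have grown, and the expansion variables are $X_f\,e^{-(1-2c)(\ell-s)}$. The counting~\eqref{weight} now assigns scaling dimension $2+c$ to $\psi_L$. The Higgs and the doublets enter only at the last step. Apart from $\lambda_f$, the least irrelevant $SU(3)_F$-violating operator inherited from the intermediate brane is therefore the kinetic term of $\psi_L$. It has dimension $5+2c$ and scales as $e^{-(1+2c)s}$. Dipoles, four-quark operators and operators with $SU(3)_F$ currents, written in terms of the running $\lambda_f\chi_f$, fall at least as $e^{-2s}$.

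Contributions without such operators see CP and $SU(3)_F$ broken only by the running $\lambda_f\lambda_f^\dagger$. Every CP-odd polynomial invariant of two Hermitian $3\times3$ matrices is a multiple of the determinant of their commutator~\cite{JM}. Each unit interval in $s$ thus contributes at most of order
\begin{equation}
\mathcal J=\frac{\big|\det[Y_uY_u^\dagger,Y_dY_d^\dagger]\big|}{(Y_{*u}Y_{*d})^6}.
\end{equation}
Contributions with at least one such operator carry a factor $e^{-(1+2c)s}$ and still obey Eq.~\eqref{parity}. Per unit interval they are at most of order
\begin{equation}\label{th2}
\epsilon\,e^{-(1-2c)(\ell-s)}\,e^{-(1+2c)s}\le\epsilon\,e^{-(1-2|c|)\ell}.
\end{equation}
The inequality holds because the exponent is linear in $s\in[0,\ell]$. The endpoint $s=0$ reproduces Eq.~\eqref{thI}. The endpoint $s=\ell$ is the matching onto the SM. It includes all loops of the Higgs and the light KK modes, and all IR brane operators.

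\emph{Class B.} These operators break the $U(3)$ symmetries of $\chi_f$. They shift $\theta$ by $\mathcal O(\delta)$. They also give a correction $\Delta\lambda_f$ that need not be proportional to $\lambda_f$. Its effect ${\rm Im\,tr}[(F_f\lambda_f)^{-1}\Delta\lambda_f]$ can be enhanced by quark mass ratios, as noted in a related setting in ref.~\cite{Vecchi}.

The unbroken $Z_3$ limits this enhancement. Each quark line joining the UV brane to the intermediate brane costs the factor $D$ of its family, whether it appears as $\lambda\chi$ or as $\psi_L$. Rows 1 and 2 of $F_f^{-1}\Delta\lambda_f$ are odd under $Z_3$, so they need at least one line of the first two families. Row 3 needs an even number of those lines and an odd number of lines in total, and hence a third-family line. Row $i$ is therefore at most of order $\delta\bar D_i$, where
\begin{equation}
\bar D_1=\bar D_2=\max_{f,\,j\le2}D_j^f,\qquad \bar D_3=\max_fD_3^f .
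\end{equation}
The $i$th column of $\lambda_f^{-1}$ has squared norm $(K_f^{-1})_{ii}$. The Cauchy-Schwarz inequality gives
\begin{equation}\label{thB}
|\Delta\bar\theta_{\rm B}|\lesssim\rho\,\delta,\qquad
\rho=\max_{f,i}\bar D_i\sqrt{(K_f^{-1})_{ii}} .
\end{equation}
Below $M_{\rm I}$ all mixings grow by a common factor, which leaves $\rho$ unchanged, while $\delta$ becomes $\delta e^{-2s}$. The sum over slices is thus dominated by Eq.~\eqref{thB}.

Adding the contributions, we obtain
\begin{equation}\label{main}
|\bar\theta|\le C\left[\ell\,\epsilon\left(\frac{M_{\rm IR}}{M_{\rm I}}\right)^{1-2|c|}+\rho\,\frac{M_{\rm I}^2}{k^2}+\ell\,\mathcal J\right].
\end{equation}
The constant $C$ depends on the unknown local couplings, and we do not compute it. It is of order one under assumption (i). The corrections generated within the SM are negligible~\cite{EG,Khrip}. Neither $v/M_{\rm I}$ nor any coupling of $\phi$ has been used as a small parameter.

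For the example of section~\ref{model}, the diagonal entries of $X_f$ are
\begin{align}
(X_u)_{ii}&\simeq(3.0\times10^{-11},\ 7.3\times10^{-6},\ 1.5),\nonumber\\
(X_d)_{ii}&\simeq(2.6\times10^{-9},\ 3.1\times10^{-7},\ 1.4\times10^{-4}).
\end{align}
Positivity implies $X_{ij}^2\le X_{ii}X_{jj}$, so $\epsilon<3\times10^{-8}$ whatever the off-diagonal entries are. The maximum in Eq.~\eqref{thB} comes from $(X_d^{-1})_{33}^{1/2}\simeq750$ and $g\bar D_3\simeq1.7$, giving $\rho\simeq1.3\times10^3$. Finally $\mathcal J\simeq2\times10^{-25}$. With $e^{-15}=3.1\times10^{-7}$ and $e^{-36}=2.3\times10^{-16}$,
\begin{equation}\label{number}
|\bar\theta|\lesssim C\,(1.4+3.0)\times10^{-13}.
\end{equation}
The experimental limit is respected for $C$ up to about 200.

Both features of the construction are needed. Without CP$'$, Eq.~\eqref{thI} would have a term of order one. Without the growth of the profiles in subregion 2, that is for $c\to1/2$, it would be of order $\epsilon\sim10^{-8}$.

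\section{Conclusions}\label{concl}

When CP is broken near the cutoff of a brane that gluons can reach, symmetry removes the local $\theta$ term only if the brane retains some CP transformation. We have built a three-brane model on this observation. The CKM phase comes from the mismatch between the CP symmetries of two branes, and it is transmitted by quark mixings that are very small at the CP-breaking scale. Compared with ref.~\cite{GLNS}, the model eliminates the operator~\eqref{danger}, the added vector-like quarks and the small couplings. It fits the CKM matrix, and it replaces an examination of low-order diagrams by the all-order result~\eqref{main}. Flavor violation at the KK scale is minimal, up to terms of order $M_{\rm IR}/M_{\rm I}$ for $c=0$.

Some issues are unchanged. The doublets live on the IR brane, so electroweak data require heavy KK gauge bosons. Ref.~\cite{CFR} finds 15--18~TeV for this placement, and our example has about 23~TeV. A little hierarchy therefore remains. The domain walls between $\phi=\pm v$ must be inflated away, which requires reheating below $M_{\rm I}$. We have not addressed lepton flavor or baryogenesis.

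\appendix

\section{5D fermions with general brane terms}\label{appA}

We resolve each brane into a thin layer and rescale the 5D fermion by $e^{-3t/2}$. For each $f$, the quadratic action at first order in derivatives is
\begin{align}
S=\int d^4x\,dt\,\Big\{&\psi_R^\dagger z_R\,i\sigma^\mu \mathcal D_\mu\psi_R+\psi_L^\dagger z_L\,i\bar\sigma^\mu \mathcal D_\mu\psi_L\nonumber\\
&-ke^{-t}\big[\psi_L^\dagger(\partial_t+m)\psi_R+{\rm h.c.}\big]\Big\},
\end{align}
with $\psi_L=0$ at both ends. In the bulk $z_{L,R}=1$, and $m$ is diagonal with entries $c_i-1/2$ or $c-1/2$. The zero-momentum equations are $(\partial_t+m)\psi_R=0$ and $(\partial_t-1-m^\dagger)\psi_L=0$, which give the profiles used in Eq.~\eqref{weight}.

Inside a layer, $z_{L,R}(t)$ are positive matrices and $m(t)$ is a complex matrix, restricted only by the local symmetry. In particular, $m=m^*$ where CP is unbroken and $m=Z_1m^*Z_1$ where CP$'$ is unbroken. In both cases
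\begin{equation}\label{trm}
{\rm Im\,tr}\,m(t)=0 .
\end{equation}
An invertible matrix in front of $\partial_t$ would likewise have a real determinant, positive by continuity. We have absorbed it in $\psi_L$, which produces no anomalous phase.

The zero modes and their norm are
\begin{gather}
\psi_R(t)=W(t)\,\psi_R(t_{\rm IR}),\quad W(t)={\rm P}\exp\int_t^{t_{\rm IR}}m\,dt',\nonumber\\
\mathcal Z=\int dt\,W^\dagger z_RW .
\end{gather}
The IR coupling $Y_*Q^\dagger H\psi_R(t_{\rm IR})$ gives $YY^\dagger=Y_*^2\mathcal Z^{-1}$.

Subregion 2 contributes $(1-g^{-2})/(1-2c)$ times the unit matrix to $\mathcal Z$. Adding the universal IR kinetic term defines $a$. Next, $W(t_{\rm I}^-)=g^{-1}T^{-1}$. In terms of $\psi_R(t_{\rm I}^-)$, the intermediate layer contributes a matrix $S$, subregion 1 contributes ${\rm diag}[(D_i^{-2}-1)/(2c_i-1)]$, and the UV layer contributes $D^{-1}nD^{-1}$ with $n$ real. The last two terms add up to $D^{-1}ND^{-1}=K^{-1}$, which proves Eqs.~\eqref{YY}--\eqref{N}. If the UV layer consists of a unit kinetic term behind a thin constant real symmetric mass with $\int m\,dt=\hat m$, then $n=e^{2\hat m}$.

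To include the KK modes in the determinant, discretize $t$. Put $\psi_R$ on sites $j=0,\dots,r$ and $\psi_L$ on the links. The mass terms are positive multiples of $\psi_{L,j}^\dagger(\psi_{R,j+1}-e^{-m(t_j)\Delta t}\psi_{R,j})$, together with $Y_*\langle H\rangle Q^\dagger\psi_{R,r}$. With rows $(\psi_{L,0},\dots,\psi_{L,r-1},Q)$, the mass matrix $\mathcal M$ is block upper bidiagonal. Its determinant is the product of those of the diagonal blocks, so
\begin{equation}
\arg\det(\mathcal M_u\mathcal M_d)=3\arg(Y_{*u}Y_{*d})-\sum_f\int dt\,{\rm Im\,tr}\,m_f .
\end{equation}
The positive kinetic matrices do not affect this phase. By Eq.~\eqref{trm} it vanishes for $Y_{*u}Y_{*d}>0$, at any lattice spacing.

\section{Reproducing an arbitrary CKM matrix}\label{appB}

Let nonzero Yukawa eigenvalues and a CKM matrix $V$ be given, and put $A=V{\rm diag}(y^d_i)^2V^\dagger$. We first show that $T_\beta^\dagger AT_\beta$ is real for some $\beta$, after a rephasing of the $Q_i$.

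Let $A_2$ be the upper $2\times2$ block of $A$, and let $w=(A_{13},A_{23})^T$. Choose $U\in U(2)$ that diagonalizes $A_2$, and fix the phases of its columns so that $U^\dagger w$ is real. Then $(U\oplus1)^\dagger A\,(U\oplus1)$ is real.

The matrix $UU^T$ is symmetric and unitary, so its diagonal entries have equal modulus. Choose a diagonal unitary $P$ that makes the diagonal entries of $P^\dagger UU^TP^\dagger$ non-negative. Orthogonality of the rows then makes the off-diagonal entry imaginary. If the diagonal vanishes, we can choose $P$ to achieve this directly. Hence
\begin{equation}
UU^T=Pe^{2i\beta\sigma_1}P
\end{equation}
for some $\beta$. The unitary matrix $R=e^{-i\beta\sigma_1}P^\dagger U$ obeys $RR^T=1$ and is therefore real. Since $U=Pe^{i\beta\sigma_1}R$, the rephased matrix $A'=(P\oplus1)^\dagger A\,(P\oplus1)$ has $T_\beta^\dagger A'T_\beta$ real.

With the choice~\eqref{simple}, now set
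\begin{align}
K_u^{-1}&=g^2\big[Y_{*u}^2\,{\rm diag}(y_i^u)^{-2}-a_u\big],\nonumber\\
K_d^{-1}&=g^2\big[Y_{*d}^2\,(T_\beta^\dagger A'T_\beta)^{-1}-a_d\big].
\end{align}
Both matrices are real and symmetric. Eq.~\eqref{YY} gives $Y_uY_u^\dagger={\rm diag}(y^u_i)^2$ and $Y_dY_d^\dagger=A'$, as required. The UV brane matrix is
\begin{equation}
n_f=D^f\left[K_f^{-1}-{\rm diag}\,\frac{(D_i^f)^{-2}-1}{2c_i^f-1}\right]D^f .
\end{equation}
The subtracted entries tend to $t_{\rm I}$ as $c_i^f\to1/2$. Thus $n_f$ is positive for a range of $c_i^f>1/2$ whenever $Y_{*f}^2/(y_3^f)^2>a_f+t_{\rm I}/g^2$, which can always be arranged by the choice of $Y_{*f}$.

\end{document}
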